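# Growing conditioned BGW trees without log-concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Size-conditioned Bienaymé–Galton–Watson trees can be built one leaf at a time when the offspring distribution is log-concave (Fleurat), but not in general (Janson). We show that growth becomes universal once a vanishing error in total variation is allowed.

For a critical offspring distribution with finite variance, there is a Markov chain which adds a right-leaning leaf at each step, and whose law at size $n$ is within $o(1)$ of that of the conditioned tree, if and only if the support is an interval. Arithmetic distributions satisfy the analogous statement. With no condition on the support, a large conditioned tree can be placed with high probability inside any conditioned tree larger by at least a constant, and inside Kesten's tree. We also grow conditioned trees whose offspring distribution has a regular power tail of index $\alpha\in(1,2)$.

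## 1 Introduction

A sequence of random trees *grows* if its terms can be coupled so that each is obtained from the previous one by attaching a leaf. Luczak and Winkler [LW04] discovered this property for uniform subtrees of a regular tree. It has since been used to compare infinite trees [LPS08], to grow planar maps [CS23] and to bound mixing times [CS20].

All critical Bienaymé–Galton–Watson (BGW) trees with finite variance, conditioned on their size, have the same scaling limit, so it was natural to ask whether they all grow. Janson [Jan06] showed that they do not, and asked which ones do. The best positive result we know is due to Fleurat [Fle24]: it suffices that the offspring distribution be log-concave.

Log-concavity forces exponential tails, and it already fails for many distributions on $\{0,1,2\}$. We prove that the original question has a positive answer for large trees, up to a vanishing error in total variation. The only obstruction is a gap in the support.

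### 1.1 Context

**Conditioned trees.** A plane tree is a finite non-empty subset of the Ulam–Harris tree which contains the parent and the left siblings of each of its vertices. Fix an offspring distribution $\mu$ with mean $1$ and $\mu(0)>0$. Its *span* $d$ is the greatest common divisor of its support. If $t$ has $\#t$ vertices, with outdegrees $k_u(t)$, its *weight* and *size* are
$$\pi(t)=\prod_{u\in t}\mu(k_u(t)),\qquad |t|=(\#t-1)/d .$$
Let $b_n$ be the total weight of the trees of size $n$, which is positive for large $n$. Let $P_n$ be $\pi$ conditioned on size $n$. As $n\to\infty$, $P_n$ converges locally to the law $P_\infty$ of Kesten's infinite tree [Jan12, Section 7].

**Two orders.** Inclusion of plane trees only allows *right-leaning* leaves to be added, that is, leaves to the right of all their siblings. Following [Fle24], we write $\preceq$ for the weaker order in which a leaf may be inserted anywhere among its siblings.

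**Known couplings.** The results of [LW04] give growth for binomial, geometric and, by [LPS08], Poisson offspring. Fleurat couples the $P_n$ increasingly for inclusion whenever $(\mu(kd))_{k\ge0}$ is log-concave. For binary trees the growth rule is explicit [CS20], and its fractal behaviour and scaling limit are studied in [CCS24, CCFT26]. In the continuum, Curien, Fleurat and Twigt [CFT25] grow the Brownian and stable trees.

**Janson's example.** Take $\mu(1)=\varepsilon$ and $\mu(0)=\mu(2)=(1-\varepsilon)/2$. For small $\varepsilon$, the tree with three vertices cannot be placed inside the one with four vertices, or even inside Kesten's tree. Janson's Problems 1 and 2 ask for which finite variance distributions $P_n$ is always dominated by $P_{n+1}$, respectively by $P_\infty$.

### 1.2 Main results

We work under one of two assumptions on the critical distribution $\mu$.

- **(FV)** $\mu$ has finite variance.
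- **(St)** $\mu$ has full support, and $\mu(k)=\kappa k^{-1-\alpha}(1+O(k^{-\eta}))$ for some $\alpha\in(1,2)$ and $\kappa,\eta>0$.

**Theorem 1.** *Assume (FV). The following are equivalent.*

1. *The sequence $(\mu(kd))_{k\ge0}$ has no internal zeros.*
2. *There are random plane trees $T_0\subset T_1\subset T_2\subset\cdots$ with $|T_n|=n$ such that*
$$d_{\rm TV}(\mathrm{Law}(T_n),P_n)\longrightarrow0 .$$

*In this case $(T_n)$ can be chosen to be a Markov chain which adds $d$ right-leaning sibling leaves at each step. Its union has exactly the law $P_\infty$.*

Thus every property that the conditioned tree has with high probability, local or global, holds with high probability for $T_n$. No regularity of $\mu$ is needed. By exponential tilting, the theorem covers every non-degenerate weight sequence with finite support and no internal zeros, including Janson's example.

If we only compare two sizes, the condition on the support disappears.

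**Theorem 2.** *Assume (FV). There are an integer $n_0$ and a sequence $\epsilon_n\to0$ with the following property. For all large $n$ and all $N$ with $n+n_0\le N\le\infty$, there is a coupling $(T,T')$ of $P_n$ and $P_N$ such that $\mathbf P(T\not\subseteq T')\le\epsilon_n$.*

These theorems settle the asymptotic form of both of Janson's problems, for the whole class in which he posed them. The method also reaches beyond the Brownian universality class.

**Theorem 3.** *Assume (St). There is a Markov chain of plane trees $T_0\preceq T_1\preceq\cdots$ which adds one leaf at each step and satisfies $d_{\rm TV}(\mathrm{Law}(T_n),P_n)\to0$.*

Section 6 shows that exact growth can fail at every large size, so the error term in Theorem 1 is necessary. It also shows that Theorem 2 fails for some distributions with infinite variance.

**Idea of the proof.** Mark $k$ random vertices in a large tree. The shape they span has a nearly universal law, which can be grown exactly. This gives a coarse growth step, in which subtrees of total size about $n/k$ are grafted at a random place. We build these subtrees recursively.

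A partly built subtree has the wrong law. But its location is spread over many places, so the defect is diluted, and for large $k$ this is a contraction in $L^2$. Consequently, trees of bounded size may be built in any order. The errors of the coarse steps are summable over scales under a second moment assumption alone.

### 1.3 Perspectives

We do not address the exact versions of Janson's problems. Two further questions remain. For finitely supported $\mu$ without internal zeros, is there a process with the exact marginals $P_n$ which is almost surely increasing from some time on? Does Theorem 3 hold for inclusion, or under weaker regularity of the tail?

### 1.4 Organization of the paper

Section 2 states the properties required of the coarse steps and turns them into leaf-by-leaf growth. Section 3 studies marked trees and their shapes. Section 4 constructs the coarse steps under (FV) and proves Theorems 1 and 2. Section 5 treats (St) and proves Theorem 3. Section 6 contains the counterexamples.

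## 2 Growing from coarse graftings

### 2.1 Conventions

We assume (FV) or (St). Put $\alpha=2$ under (FV), and $\beta=1/\alpha$ in both cases. Positive constants $C,c,\eta$ depend only on $\mu$ and may change from line to line. A subscript $k$ allows dependence on $k$.

Under (FV), all our trees have outdegrees divisible by $d$, and $\le$ denotes inclusion. Under (St), the trees of this section are taken up to reordering of children, and $\le$ is the rooted subtree relation. In both cases, if $t\le t'$, there is an increasing chain from $t$ to $t'$ whose size goes up by one at each step. A *history* of $t$ is such a chain from the one-vertex tree $\bullet$ to $t$.

A tree is *allowed* if its weight is positive. A *stem* $e$ is a tree with one distinguished leaf, its *hole*. We write $e[t]$ for the tree obtained by identifying the hole with the root of $t$.

For a non-negative measure $\nu$ on trees of size $j$, let $\|\nu\|_1$ be its mass, and put
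$$\|\nu\|_2^2=\sum_t\frac{\nu(t)^2}{P_j(t)},\qquad \mathrm{osc}(\nu)=\big\|\nu-\|\nu\|_1P_j\big\|_1 .$$
Here $\|\cdot\|_1$ is the $\ell^1$ norm on signed measures. The functional $\mathrm{osc}$ is subadditive and $2$-Lipschitz for this norm, and it vanishes on multiples of $P_j$.

A bounded non-negative sequence $\varepsilon(n)$ is *negligible* if
$$\sum_i\ \max_{2^i\le n<2^{i+1}}\varepsilon(n)<\infty .$$
The sequence $n^{-\eta}$ is negligible, and so are the Cesàro means of a negligible sequence.

### 2.2 Graftings

**Definition 2.1.** A *grafting of size $n$* is a random sequence $(U_0,E_1,U_1,\dots,E_L,U_L)$ of allowed trees $U_l$ and allowed stems $E_l$, with $L\ge1$ random, such that
$$U_0<E_1[\bullet]\le E_1[U_1]\le E_2[\bullet]\le\dots\le E_L[U_L]=:U,\qquad |U|=n .$$
We require that for each $l\ge1$, given the event $L\ge l$, the earlier terms and $|U_l|$, the tree $U_l$ has law $P_{|U_l|}$. We call $U_0$ the *trunk*.

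Let $|U_0|<j\le n$. The *active index* at time $j$ is the least $l$ with $|E_l|\le j\le|E_l|+|U_l|$. If there is none, $j$ is a *gap*. The *successor* of the pair $(n,j)$ is $(|U_0|,j)$ if $j\le|U_0|$, and $(|U_l|,j-|E_l|)$ if $l$ is active. A gap has no successor.

An *array* is a family $\mathbf R=(R_{m,i})_{0\le i\le m}$, where $R_{m,i}$ is a sub-probability measure on trees of size $i$. It is *allowed* if it only charges allowed trees. Put
$$D_j(\mathbf R)=1\vee\sup_{i<j,\ m\ge i}\|R_{m,i}\|_2,\qquad \mathrm{def}(\mathbf R)=\sup_{m,i}\big(1-\|R_{m,i}\|_1\big).$$
For an allowed array, $D_j$ is finite, since there are finitely many trees of each size.

Given a grafting of size $n$, define
$$\chi_{n,j}=\mathbf P(|U_0|<j),\qquad J_{n,j}(\mathbf R)=\sum_{l\ge1}\mathbf E\Big[\mathbf 1_{\{l\text{ is active at time }j\}}\,E_l\big[R_{|U_l|,\,j-|E_l|}\big]\Big],$$
where $e[\nu]$ is the image of $\nu$ under $t\mapsto e[t]$. So $J_{n,j}$ describes the tree at time $j$, once the trunk is complete, if the partly built tree $U_l$ is distributed according to $\mathbf R$.

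The next proposition is proved in Sections 4 and 5.

**Proposition 2.2.** *There are $k_0$, $C$ and a sequence $\delta_k\to0$ with the following property. For each $k\ge k_0$ there are $n_k$, $c_k>0$, a negligible sequence $\varepsilon_k$, and graftings of all sizes $n\ge n_k$, such that:*

**(G1)** *Each of the following is at most $\varepsilon_k(n)$:*
$$d_{\rm TV}(\mathrm{Law}(U),P_n),\qquad \mathbf E\,d_{\rm TV}\big(\mathrm{Law}(U_0\mid|U_0|),P_{|U_0|}\big),$$
$$\mathbf P(|U_0|<\sqrt n),\qquad \max_j\mathbf P(j\text{ is a gap}).$$

**(G2)** $\mathbf P(n/3\le|U_0|\le2n/3)\ge c_k$.

**(G3)** *For $n\ge j\ge n_k$ and every allowed array $\mathbf R$,*
$$\|J_{n,j}(\mathbf R)\|_2\le C\chi_{n,j}\big(1+\delta_k^{1/2}D_j(\mathbf R)\big),$$
$$\mathrm{osc}\,J_{n,j}(\mathbf R)\le C\chi_{n,j}\big(\delta_k^{1/2}D_j(\mathbf R)+\mathbf 1_{\rm (St)}\,\mathrm{def}(\mathbf R)\big).$$

### 2.3 Random histories

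We let $k$ increase slowly with $n$. Choose a strictly increasing sequence of integers $(i_k)_{k\ge k_0}$ with
$$2^{i_k}\ge n_k^2,\qquad \sum_{i\ge i_k}\ \max_{2^i\le n<2^{i+1}}\frac{\varepsilon_k(n)}{c_k}\le2^{-k}.$$
Put $N_0=2^{i_{k_0}}$. For $2^{i_k}\le n<2^{i_{k+1}}$, set $k(n)=k$ and $\varepsilon(n)=\varepsilon_k(n)$, and use the grafting with parameter $k$. For $M\ge N_0$, set
$$\zeta(M)=12\sum_{i:\,2^{i+1}>M}\ \max_{2^i\le n<2^{i+1}}\frac{\varepsilon(n)}{c_{k(n)}} .$$
Then $\zeta(M)\to0$ as $M\to\infty$.

**Lemma 2.3.** *Let $f(n,j)\ge0$ vanish for $n\le M$. Suppose that $f(n,j)\le6\varepsilon(n)+\mathbf Ef(n',j')$ for $n>M$, where $(n',j')$ is the successor of $(n,j)$ and gaps contribute zero. Then $f\le\zeta(M)$.*

*Proof.* Iterate the inequality along the Markov chain of successors. Its first coordinate strictly decreases. By (G2), each step from $n$ has probability at least $c_{k(n)}$ of ending the chain or of multiplying this coordinate by at most $2/3$. Two such steps take the chain out of $[2^i,2^{i+1})$. The expected number of visits to this interval is therefore at most $2/c_{k(2^i)}$. ∎

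We now give every allowed tree $t$ a random history, by induction on $n=|t|$. If $n<N_0$ or $\mathbf P(U=t)=0$, take an arbitrary fixed history. Otherwise, sample the grafting conditionally on $U=t$, and sample independent histories of the smaller trees $U_0,\dots,U_L$. Run the history of $U_0$, then that of $U_1$ in the hole of $E_1$, and so on. Fill the gaps with arbitrary fixed chains.

Following a time $j$ down this recursion gives a sequence of successive pairs starting from $(n,j)$. Its first pair $(m,i)$ with $m\le M$ is the *$M$-terminal pair* of $j$. This pair does not exist if a gap or a fixed history is met earlier.

For $n\ge N_0$, put
$$\mathcal K_{n,j}(\mathbf R)=\mathbf E\big[R_{|U_0|,j};\,|U_0|\ge j\big]+\mathbf 1_{\{j\ge\sqrt n\}}J_{n,j}(\mathbf R).$$

**Lemma 2.4.** *Let $R_{n,j}$ be the law of the tree of size $j$ in the history of a $P_n$-distributed tree, with $R_{n,j}=0$ if $b_n=0$. For all large $n$ and all $j\le n$,*
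$$\|R_{n,j}-\mathcal K_{n,j}(\mathbf R)\|_1\le6\varepsilon(n).\tag{2.1}$$
*The same holds if all these laws are restricted to the event that the $M$-terminal pair exists and lies in a given set $A$. The $M$-terminal pair exists with probability at least $1-\zeta(M)$.*

*Proof.* By (G1), replacing $P_n$ with the law of $U$ costs at most $2\varepsilon(n)$. On the event $j\le|U_0|$, replacing the conditional law of $U_0$ with $P_{|U_0|}$ costs at most $2\varepsilon(n)$. Gaps cost at most $\varepsilon(n)$. The remaining contribution is exactly $J_{n,j}(\mathbf R)$, by Definition 2.1, and its mass is at most $\varepsilon(n)$ if $j<\sqrt n$.

For $n>M$, this argument applies unchanged to the restricted laws. It also shows that the probability that the terminal pair does not exist satisfies the hypothesis of Lemma 2.3. ∎

### 2.4 Key lemma

**Lemma 2.5.** *Let $\mathbf R$ be an allowed array satisfying (2.1) for all large $n$. Under (St), assume also that $\mathrm{def}(\mathbf R)=0$. Then $\sup_{n\ge j}\mathrm{osc}(R_{n,j})\to0$ as $j\to\infty$.*

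*Proof.* Fix a large $M$. Define an allowed array $\tilde{\mathbf R}$ by
$$\tilde R_{n,j}=R_{n,j}\quad(n\le M),\qquad \tilde R_{n,j}=\mathcal K_{n,j}(\tilde{\mathbf R})\quad(n>M).$$
Lemma 2.3 gives $\|R_{n,j}-\tilde R_{n,j}\|_1\le\zeta(M)$. In particular $\mathrm{def}(\tilde{\mathbf R})\le\zeta(M)$ under (St).

Let $n\ge j>M$, and let $g_m$ be the probability that the chain of successive trunk sizes started from $n$ visits $m$. Unfolding the recursion gives
$$\tilde R_{n,j}=\sum_{j\le m\le j^2}g_mJ_{m,j}(\tilde{\mathbf R}),\qquad \sum_{m\ge j}g_m\chi_{m,j}\le1 .$$
The inequality holds because the chain falls below $j$ only once. For $j\le m\le j^2$ we have $k(m)\ge k(j)$ and $n_{k(m)}\le\sqrt m\le j$, so (G3) applies to every term.

Write $D_j=D_j(\tilde{\mathbf R})$ and $\bar\delta_j=\sup_{k\ge k(j)}\delta_k^{1/2}$, which tends to $0$. The first bound in (G3) gives $\|\tilde R_{n,j}\|_2\le C(1+\bar\delta_jD_j)$. Hence $D_{j+1}\le\max(D_j,\,C+D_j/2)$ for large $j$, and $(D_j)$ is bounded.

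The second bound now gives $\limsup_j\sup_n\mathrm{osc}(\tilde R_{n,j})\le C\zeta(M)$. The same follows for $\mathbf R$, with a larger $C$. Let $M\to\infty$. ∎

## 3 Marked trees and their shapes

### 3.1 Growing shapes

A *shape* is a plane tree $\tau$, with no condition modulo $d$, for which $\gamma(\tau)=\prod_{x\in\tau}\gamma_{k_x(\tau)}$ is positive. Here
$$\gamma_0=\beta,\qquad\gamma_1=0,\qquad\gamma_r=\beta\left|\binom\alpha r\right|\quad(r\ge2).$$
For $\alpha=2$, shapes are binary trees. Let $z_k$ be the sum of $\gamma(\tau)$ over shapes with $k$ leaves, and let $\Pi_k=\gamma/z_k$ be the corresponding law. These are the shapes of the finite marginals of the stable tree [DLG02, Mar08].

The series $z(u)=\sum z_ku^k$ satisfies $z=\beta u+\beta((1-z)^\alpha-1+\alpha z)$. Therefore
$$z(u)=1-(1-u)^\beta,\qquad \frac{z_{k+1}}{z_k}=\frac{k-\beta}{k+1}.$$

We select a vertex of a shape by walking away from the root. At a leaf we stop. Suppose the current vertex carries $r\ge2$ subtrees with $k_1,\dots,k_r$ leaves. Put $k=\sum k_i$ and $V=k^2-\sum k_i^2$. We enter subtree $i$, or stop, with respective probabilities
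$$p_i=\frac{(k_i-\beta)(V+(k-1)k_i)}{(k-\beta)k(k-1)},\qquad p_0=\frac{(r\beta-1)V}{(k-\beta)k(k-1)}.\tag{3.1}$$
The numerators are non-negative and sum to $(k-1)(V+\sum k_i^2-\beta k)$, which is the denominator.

Let $p(\tau,x)$ be the probability of stopping at $x$. If $x$ is a leaf, we give it two children. Otherwise we give it one new child, in a uniform position.

For $\alpha=2$ we have $p_0=0$, and this is the Luczak–Winkler rule in the form of [CS20]. It has a best-of-three interpretation [CCS24, CCFT26]. For $\alpha<2$, formula (3.1) is a discrete counterpart of the vector field used for stable trees in [CFT25].

**Lemma 3.1.** *This operation maps $\Pi_k$ to $\Pi_{k+1}$.*

*Proof.* We use induction, the case $k=1$ being clear. Let $\tau'$ be a shape whose root subtrees have $l_1,\dots,l_r$ leaves, with $\sum l_i=k+1$. Put $S=\sum l_i^2$ and $V_i=k^2-S+2l_i-1$. We claim that the probability of reaching $\tau'$ by enlarging or creating its $i$-th subtree is $\Pi_{k+1}(\tau')$ times
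$$\frac{l_i\big(V_i+(k-1)(l_i-1)\big)}{(k+1)k(k-1)}=\frac{l_i\big(k^2-k-S+(k+1)l_i\big)}{(k+1)k(k-1)}.\tag{3.2}$$

- If $l_i\ge2$, induction gives the factor $\frac{z_{k+1}}{z_k}\frac{z_{l_i-1}}{z_{l_i}}p_i$, where $p_i$ is computed with $k_i=l_i-1$ and $V=V_i$. This equals (3.2).
- If $l_i=1$ and $r\ge3$, the factor is $\frac{z_{k+1}}{z_k}\frac{\gamma_{r-1}}{\beta\gamma_r}\frac{p_0}r$, where $p_0$ is computed with $r-1$ subtrees. This equals (3.2) because $\gamma_r/\gamma_{r-1}=(r-1-\alpha)/r$.
- If $l_i=1$ and $r=2$, the move is impossible and $V_i=0$.

The quantities (3.2) sum to $1$ over $i$. ∎

For $\alpha=2$, the next lemma is a weak form of a theorem of [CCS24].

**Lemma 3.2.** *The numbers $\delta_k=\sum_\tau\Pi_k(\tau)\sum_{x\in\tau}p(\tau,x)^2$ tend to $0$.*

*Proof.* Decomposing at the root gives $\delta_k=\mathbf E[p_0^2+\sum_{i\ge1}p_i^2\delta_{k_i}]$. For $1\le l<k$, the mean number of root subtrees with $l$ leaves is
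$$I(l)=\frac{z_l}{z_k}\,[u^{k-l}]\big(1-(1-u)^{1-\beta}\big)\asymp k^{1+\beta}l^{-1-\beta}(k-l)^{\beta-2}.$$
Since $V\le k(k-1)$, we have $p_0\le2r/k$ and $p_i\le2k_i/k$. Also $c\le p_i\le1/2$ when $k/5\le k_i\le k/4$. For large $k$, this gives
$$\mathbf Ep_0^2\le\frac2k\sum_lI(l)\le Ck^{2\beta-2},\qquad \mathbf E\sum_ip_i^2\le1-\mathbf E\sum_ip_i(1-p_i)\le1-ck^{\beta-1}.$$
For $0<\sigma<1$, the inequality $(k/l)^\sigma-1\le\sigma(k-l)/l$ gives
$$\mathbf E\sum_ip_i^2\big((k/k_i)^\sigma-1\big)\le C\sigma k^{\beta-1}\sum_ll^{-\beta}(k-l)^{\beta-1}\le C\sigma k^{\beta-1}.$$
Fix $\sigma>0$ small. The three bounds give $\mathbf E[p_0^2+\sum_ip_i^2k_i^{-\sigma}]\le k^{-\sigma}$ for all large $k$. By induction, $\delta_k=O(k^{-\sigma})$. ∎

### 3.2 Cutting a marked tree into pieces

An *$r$-fork* is a plane tree with $r$ distinguished leaves, or holes, all of them children of the root. The trees rooted at the other children are its *side subtrees*. A *link* is a $1$-fork, so a stem is a possibly empty sequence of links.

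The weight $\pi$ of a stem or fork omits the factors $\mu(0)$ of its holes. When holes are filled, weights then multiply and sizes add. The $r$-forks with $h$ side subtrees have total weight
$$\varphi_r(h)=\binom{h+r}r\mu(h+r).$$

Let $\pi^\bullet(t)=\#t\,\pi(t)$. Let $\pi^\circ(t)$ be the total weight of the stems with underlying tree $t$, which is $\pi(t)/\mu(0)$ times the number of leaves of $t$. Write $a_n$, $a_n^\circ$ and $c_n^{(r)}$ for the total weights at size $n$ of $\pi^\bullet$, of stems and of $r$-forks.

A set of $k\ge2$ marked vertices is *regular* if no mark is an ancestor of another, and suppressing the unary vertices of the tree they span gives a shape $\tau$. Cutting at the branch points is a bijection between such marked trees and collections made of:

- a stem and an $r$-fork $X_x$ for each vertex $x$ of $\tau$ with $r\ge2$ children;
- a tree $X_x$ with one marked vertex for each leaf $x$ of $\tau$.

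We call the latter trees *tips*. We forget their marks and give them the weight $\pi^\bullet$.

Let $w_\tau(n)$ be the total weight at size $n$ of these collections, and let $w_k=\sum_\tau w_\tau$ over shapes with $k$ leaves. Dividing the weights by $w_k(n)$ gives a law $\mathbf Q_{k,n}$. The law of the underlying tree is denoted by $Q_{k,n}$.

Write $\hat y(\lambda)=\sum_ny_ne^{-\lambda n}$. A non-negative sequence has *order* $p>0$ if $y_n\sim Kn^{p-1}/\Gamma(p)$ for some $K>0$. Then $\hat y(\lambda)\sim K\lambda^{-p}$ as $\lambda\to0$, so $K$ can be read from the transform. The order is *sharp* if the relative error in $y_n$ is $O(n^{-\epsilon})$ for some $\epsilon>0$.

By comparison with beta integrals, orders add under convolution, and so do sharp orders. By dominated convergence, convolution with a non-zero summable non-negative sequence preserves any order $p\ge1$.

Finally, let $F_h(m)$ be the probability that $h$ independent BGW trees have $m$ vertices in total, and put
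$$s=\sum_t\pi(t)e^{-\lambda\#t/d},\qquad q=1-s,\qquad\theta=\hat c^{(1)}(\lambda).$$
Links have total weight $1$, and $\hat a^\circ=1/(1-\theta)$.

**Lemma 3.3.**

1. *The sequences $a$ and $a^\circ$ have order $1-\beta$, and $\sum_{|t|=n}|\pi^\circ(t)-\pi^\bullet(t)|=O(n^{-1/3}a_n)$. For $\lambda\le1$, we have $q\asymp\lambda^\beta$ and $1-\theta\asymp\lambda^{1-\beta}$.*
2. *Under (St), the orders of $a$ and $a^\circ$ are sharp. If $y$ has sharp order $p$, then $\sum_hy_hF_h$ has sharp order $p\beta$. In particular $c^{(r)}$ has sharp order $r\beta-1$ for $r\ge2$. As $\lambda\to0$,*
$$\hat a\sim\beta q/\lambda,\qquad \hat a^\circ\hat c^{(r)}\sim\gamma_rq^{1-r}.\tag{3.3}$$
3. *For a shape $\tau$ with $k\ge2$ leaves, $w_\tau$ has order $k-\beta$, and $w_\tau(n)/w_k(n)\to\Pi_k(\tau)$.*

*Proof.* Let $(S_m)$ be the random walk with steps $\xi-1$, where $\xi$ has law $\mu$. The cycle lemma [Jan12] gives $F_h(m)=\frac hm\mathbf P(S_m=-h)$, so $a_n=\mathbf P(S_{dn+1}=-1)$. It also shows that the degree counts under $P_n$ are those of $dn+1$ independent copies of $\xi$ conditioned on this event.

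1\. The local limit theorem [IL71, Chapter 4] shows that $a$ has order $1-\beta$. By Hoeffding's inequality, the number of leaves deviates from $\mu(0)(dn+1)$ by more than $n^{2/3}$ with probability at most $2e^{-cn^{1/3}}/a_n$. This gives the comparison of $\pi^\circ$ with $\pi^\bullet$. The last two estimates follow from $b_n=a_n/(dn+1)$ and $\hat a^\circ=1/(1-\theta)$.

2\. Let $f$ be the generating function of $\mu$, and let $\kappa'=\kappa\Gamma(-\alpha)$. For small $\eta$, the series $f(z)-z-\kappa'(1-z)^\alpha$ has coefficients $O(h^{-1-\alpha-\eta})$, and it vanishes at $1$ together with its derivative. It is therefore $O(|1-z|^{\alpha+\eta})$ on the closed unit disc. Hence
$$\mathbf Ee^{iuS_1}=1+\kappa'(-iu)^\alpha+O(|u|^{\alpha+\eta}),\qquad \mathbf Ee^{-uS_1}=1+O(u^\alpha)\quad(u\downarrow0).$$
Fourier inversion and Chernoff's bound give, uniformly in $h$ and $x\ge0$,
$$m^\beta\mathbf P(S_m=-h)=\psi(-hm^{-\beta})+O(m^{-\eta}),\qquad \mathbf P(S_m\le-xm^\beta)\le Ce^{-x},$$
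where $\psi$ is a positive Lipschitz stable density. Thus $a$ has sharp order, and so does $a^\circ$ by part 1.

In $\sum_hy_hF_h(m)$, the terms with $h>m^\beta\log^2m$ contribute less than any power of $1/m$. The other terms give a constant times $m^{p\beta-1}$ times a Riemann sum for $\int_0^\infty x^p\psi(-x)\,dx$, with polynomially small relative error. This proves the second claim. It applies to $y=\varphi_r$, which has sharp order $r-\alpha$.

The identity $\hat a=e^\lambda q'(\lambda)$ and integration give the first equivalent in (3.3). The second follows from
$$\hat c^{(r)}\sim\frac{\kappa\Gamma(r-\alpha)}{r!}q^{\alpha-r},\qquad 1-\theta\sim1-f'(s)\sim\frac{\kappa\Gamma(2-\alpha)}{\alpha-1}q^{\alpha-1},\qquad \gamma_r=\frac{(\alpha-1)\Gamma(r-\alpha)}{\Gamma(2-\alpha)\,r!}.$$

3\. Under (FV), $w_\tau=a^{*k}*(a^\circ*c^{(2)})^{*(k-1)}$ does not depend on $\tau$. The sequence $c^{(2)}$ is summable and $\Pi_k$ is uniform, which gives the claim. Under (St), every factor of $w_\tau$ has an order, and (3.3) gives $\hat w_\tau\sim\gamma(\tau)q\lambda^{-k}$. ∎

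**Lemma 3.4.** *Let $u_k(n)$ be the probability that a uniform $k$-set of vertices of a $P_n$-distributed tree is not regular. For fixed $k$, the sequence $u_k$ is negligible. Moreover $d_{\rm TV}(Q_{k,n},P_n)\le u_k(n)$, and $Q_{k,n}\le2P_n$ for large $n$.*

*Proof.* The last two claims follow from the first, since $Q_{k,n}$ is obtained by conditioning on regularity.

Trees with two marks, one an ancestor of the other, have total weight $(a^\circ*a)_n=O(n^{1-2\beta})$. Dividing by $n^2b_n$ gives a probability $O(n^{-\beta})$.

Under (FV), we must also exclude three marks that separate at a single vertex. Their total weight is
$$(a^\circ*c^{(3)}*a^{*3})_n\le Cn\,\hat c^{(3)}(1/n).$$
Dividing by $n^3b_n$ and using $q\asymp\sqrt\lambda$, we get a probability at most
$$C\sum_hh^2\mu(h)\,\frac h{\sqrt n}\,e^{-ch/\sqrt n}.$$
The maxima of $hn^{-1/2}e^{-ch/\sqrt n}$ over dyadic intervals have a sum bounded uniformly in $h$. Since $\sum h^2\mu(h)<\infty$, the bound is negligible. ∎

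### 3.3 Two second moment bounds

Let $\pi_x$ be the weight of the piece $X_x$, which is $\pi^\bullet$ for a tip and $\pi$ for a fork. Let $B_x$ be the probability measure proportional to $e^{-\lambda|\cdot|}\pi_x$. The first bound dilutes a defect over the pieces.

**Lemma 3.5.** *There are $k_0\ge4$ and $C$ with the following property. Let $k\ge k_0$, let $j$ be large in terms of $k$, and put $\lambda=k/j$. For every shape $\tau$ with $k$ leaves and all $\rho_x\in L^2(B_x)$,*
$$\mathbf Q_{k,j}\Big[\Big(\sum_xp(\tau,x)\big(\rho_x(X_x)-B_x(\rho_x)\big)\Big)^2\ \Big|\ \tau\Big]\le C\sum_xp(\tau,x)^2B_x(\rho_x^2).$$

*Proof.* Sample all the pieces independently, with their weights tilted by $e^{-\lambda|\cdot|}$. Conditioning on total size $j$ gives $\mathbf Q_{k,j}(\cdot\mid\tau)$.

Let $g_p$ be the Gamma density with parameter $p$. If $y$ has order $p>1$, then as $\lambda\to0$,
$$y_me^{-\lambda m}/\hat y(\lambda)=\lambda\big(g_p(\lambda m)+o(1)\big)\quad\text{uniformly in }m.$$
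By Stirling's formula, $g_{k-\beta}(k)\ge c/\sqrt k$, and $\max g_p\le C/\sqrt p$ for $p\ge2$. The conditioning event therefore has probability at least $c\lambda/\sqrt k$. For large $k$, the total size of $\lfloor k/2\rfloor$ tips takes each value with probability at most $C\lambda/\sqrt k$.

It follows that any group of pieces which omits $\lfloor k/2\rfloor$ tips has a conditional law bounded by $C$ times its product law. Split the vertices of $\tau$ into two such groups, and use independence within each. ∎

The second bound controls a defect placed at the end of a stem. For $\lambda\le1$ and a measure $\nu$ on allowed trees of all sizes, put
$$N(\nu)^2=\sum_te^{-\lambda|t|}\frac{\nu(t)^2}{\pi^\bullet(t)}.$$

**Lemma 3.6.** *Let $g\ge0$ be a function on links, and let $m_p=\sum_\ell\pi(\ell)e^{-\lambda|\ell|}g(\ell)^p$. Let $\Theta$ be the image of the weight $\pi(e)\pi(\ell)g(\ell)\nu(t)$ under $(e,\ell,t)\mapsto e[\ell[t]]$, where $e$ is a stem and $\ell$ is a link. Then*
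$$N(\Theta)^2\le C\big(m_1^2\lambda^{2\beta-2}+m_2\lambda^{\beta-1}\big)N(\nu)^2 .$$

*Proof.* Give each pair $(t,v)$ with $v\in t$ the mass $e^{-\lambda|t|}\pi(t)$, and let $\|\cdot\|$ be the associated $L^2$ norm. If $v$ has height $H$, the path to $v$ crosses links $\ell_1,\dots,\ell_H$. Let $t_i$ be the tree of descendants of the ancestor of $v$ at height $i$. Set
$$f_i=\mathbf 1_{\{H\ge i\}}\frac{\nu(t_i)}{\pi^\bullet(t_i)},\qquad G=\sum_{i\ge1}g(\ell_i)f_i .$$
The average of $G(t,v)$ over $v\in t$ is $\Theta(t)/\pi^\bullet(t)$. Hence $N(\Theta)\le\|G\|$.

On $\{H\ge i\}$, the mass factorizes over $\ell_1,\dots,\ell_i$ and $(t_i,v)$. Thus $\|f_i\|^2=\theta^iN(\nu)^2$.

Put $\bar g=m_1/\theta$. The functions $(g(\ell_i)-\bar g)f_i$ are orthogonal: those of index greater than $i$ depend only on $(t_i,v)$, so we may integrate out $\ell_i$. Their squared norms are at most $\theta^{i-1}m_2N(\nu)^2$. Therefore
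$$\|G\|\le\Big(\bar g\sum_{i\ge1}\theta^{i/2}+\sqrt{m_2/(1-\theta)}\Big)N(\nu).$$
We conclude using $\theta\ge c$ and $1-\theta\asymp\lambda^{1-\beta}$. ∎

## 4 Growing conditioned BGW trees I: finite variance

Assume (FV). We prove Proposition 2.2, with the $\delta_k$ of Lemma 3.2 and the $k_0$ of Lemma 3.5. We keep the letter $\beta$ for $1/2$, since the same computations will serve under (St). Fix $k\ge k_0$.

### 4.1 The graftings

A *configuration* consists of the following data.

- A shape $\tau$ with $k$ leaves and a leaf $x$ of $\tau$, with weight $p(\tau,x)$.
- The pieces of a marked tree of shape $\tau$, with their weights, except that the tip at $x$ is replaced by a stem $e$ of weight $\pi(e)$.
- A *graft*, made of a $2$-fork $\phi$ and two trees $t_1,t_2$, with weight $K\pi(\phi)\pi^\bullet(t_1)\pi^\bullet(t_2)$.

The grafts of size $m$ have total weight $W(m)=K(c^{(2)}*a*a)_m$. This sequence has order $1$, and we choose $K$ so that $W(m)\to1$.

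Sample a configuration of total size $n$ proportionally to the product of its weights. The trunk $U_0$ is assembled from the pieces, with the hole of $e$ left as a leaf. The tree $U$ is obtained by putting $\phi[t_1,t_2]$ in that hole.

To pass from $U_0$ to $U$, we insert $\phi$, then fill its first hole with $U_1=t_1$, then its second hole with $U_2=t_2$. This defines $E_1$ and $E_2$. It is a grafting because $\pi^\bullet=a_mP_m$ on trees of size $m$.

### 4.2 Checking (G1) and (G2)

**Sizes.** By Lemma 3.3, the total weight of the trunks of size $m$ is asymptotic to $w_k(m)$. The total weight $Z_n$ of the configurations is therefore asymptotic to a positive multiple of $n^{k-\beta}$. Property (G2) follows. So does the bound $\mathbf P(|U_0|=m)\le C_k/n$, whence $\mathbf P(|U_0|<\sqrt n)\le C_kn^{-1/2}$.

Let $\lambda=k/j$. Keeping only the trunks with size between $j-2/\lambda$ and $j-1/\lambda$, we get, for $n\ge j$ and $j$ large,
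$$\chi_{n,j}\ge c\,\frac{w_k(j)}{\lambda Z_n}.\tag{4.1}$$
The constant does not depend on $k$, because $(1-2/k)^k\ge1/16$.

**The final tree.** A configuration gives the pieces of a marked tree whose shape $\tau'$ is $\tau$ with two children added at $x$. By Lemma 3.1 and the uniformity of $\Pi_k$, the sum of $p(\tau,x)$ over the pairs leading to $\tau'$ does not depend on $\tau'$. So $U$ has law $Q_{k+1,n}$, and Lemma 3.4 applies.

**The trunk.** The tree underlying $e$ has weight $\pi^\circ$. By Lemma 3.3, replacing this weight with $\pi^\bullet$ changes the law of $U_0$ by at most $C_kn^{-\eta}$ in $\ell^1$. Since $\sum_xp(\tau,x)=1$, the result is
$$Z_n^{-1}\sum_mW(n-m)\,w_k(m)\,Q_{k,m}.$$
Replacing each $Q_{k,m}$ with $P_m$ costs at most $C_kn^{-1}\sum_{m\le n}u_k(m)$, which is negligible. The law of $U_0$ is thus at negligible distance from a non-negative combination of the $P_m$. This gives the second bound in (G1).

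**Gaps.** Time $j$ is a gap exactly when $|U_0|<j<|U_0|+|\phi|$. Given $|\phi|=m$, this leaves fewer than $m$ values for $|U_0|$. Since $a*a$ is bounded,
$$\mathbf P(j\text{ is a gap})\le\frac{C_k}n\sum_{m\le n}m\,c^{(2)}_m .$$
This is negligible, because $\sum_i2^{-i}\sum_{m\le2^{i+1}}m\,c_m^{(2)}\le4\sum_mc_m^{(2)}<\infty$.

### 4.3 Checking (G3)

Let $n\ge j$, with $j$ large in terms of $k$, and let $\mathbf R$ be an allowed array. Put
$$\lambda=k/j,\qquad\Delta=n-j,\qquad D=D_j(\mathbf R).$$
Only the $R_{m,i}$ with $i<j$ enter $J_{n,j}(\mathbf R)$. We may therefore assume that $R_{m,i}=P_i$ for $i\ge j$, so that $\|R_{m,i}\|_2\le D$ for all $m,i$.

At time $j$, exactly $\Delta$ units of the graft remain to be built. Summing over these remaining parts gives the following measure for the tree at $x$:
$$\Theta_x=K\sum_{e,\phi,t}\pi(e)\pi(\phi)\Big(\nu_1(t)\,\delta_{e[\phi[t,\bullet]]}+\sum_{t_1}\pi^\bullet(t_1)\nu_2(t)\,\delta_{e[\phi[t_1,t]]}\Big).\tag{4.2}$$
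Here, on trees of size $i$,
$$\nu_1=\sum_{m=i}^{i+\Delta}a_ma_{i+\Delta-m}R_{m,i},\qquad \nu_2=\mathbf 1_{\{i\ge1\}}a_{i+\Delta}R_{i+\Delta,i}.$$
Put $\rho_x=\Theta_x/\pi_x$.

**Lemma 4.1.** *We have $\lambda B_x(\rho_x)\le C$ and $\lambda^2B_x(\rho_x^2)\le CD^2$.*

*Proof.* Since each $R_{m,i}$ has mass at most $1$,
$$B_x(\rho_x)\le\frac{\hat a^\circ}{\hat a}\sum_{m\ge1}e^{-\lambda m}W(m+\Delta)\le C/\lambda .$$
Next, $B_x(\rho_x^2)=N(\Theta_x)^2/\hat a$ and $\hat a\asymp\lambda^{\beta-1}$. It suffices to prove that each of the two terms $\Theta$ of (4.2) satisfies
$$N(\Theta)^2\le CD^2\lambda^{\beta-3}.\tag{4.3}$$

Suppose that a measure $\nu$ is, at each size $i$, a non-negative combination of the $R_{m,i}$ with total coefficient at most $\omega_i$. It vanishes at sizes where $a_i=0$, and $a_i\ge c(i+1)^{-\beta}$ otherwise. Hence
$$N(\nu)^2\le CD^2\sum_ie^{-\lambda i}\omega_i^2(i+1)^\beta .$$
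We may take $\omega_i=C(i+1)^{1-2\beta}$ for $\nu_1$, and $\omega_i=C(i+1)^{-\beta}$ for $\nu_2$. Thus
$$N(\nu_1)^2\le CD^2\lambda^{3\beta-3},\qquad N(\nu_2)^2\le CD^2\lambda^{\beta-1}.\tag{4.4}$$

Both terms of (4.2) have the form treated in Lemma 3.6. In the first, $g(\ell)$ is $K/\mu(0)$ times the number of leaves among the siblings to the right of the hole. So $g(\ell)\le C(h+1)$ if $\ell$ has $h$ side subtrees, and
$$m_p\le C\sum_hh^{p+1}\mu(h)s^{h-1}\le C\lambda^{1-\beta-p\beta},\qquad p=1,2.\tag{4.5}$$
We used the finite variance, and $hs^{h-1}\le1/q$ for $p=2$. Lemma 3.6 gives the bound $C\lambda^{-2\beta}N(\nu_1)^2$, which implies (4.3).

In the second term, $g(\ell)$ is $K$ times the number of vertices in the side subtrees to the left of the hole. So $g(\ell)\le C|\ell|$, and
$$m_p\le C\lambda^{-p}\sum_\ell\pi(\ell)\big(1-e^{-\lambda|\ell|}\big)=C\lambda^{-p}(1-\theta)\le C\lambda^{1-\beta-p},\qquad p=1,2.\tag{4.6}$$
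Lemma 3.6 gives the bound $C\lambda^{-2}N(\nu_2)^2$, which again implies (4.3). ∎

Under $\mathbf Q=\mathbf Q_{k,j}$, define
$$Y=\lambda\sum_xp(\tau,x)\rho_x(X_x),\qquad \bar Y=\lambda\sum_xp(\tau,x)B_x(\rho_x).$$
The pieces away from $x$ keep their usual weights during the grafting. So $J_{n,j}(\mathbf R)$ is the image, on underlying trees, of the measure
$$\frac{w_k(j)}{\lambda Z_n}\,Y\,\mathbf Q .$$
By (4.1), the prefactor is at most $C\chi_{n,j}$.

For large $j$, we have $\mathbf Q(\tau)\le2\Pi_k(\tau)$ for every shape. Lemmas 3.5 and 4.1 then give
$$\bar Y\le C,\qquad \mathbf Q\big[(Y-\bar Y)^2\big]\le C\delta_kD^2 .$$
Since $Q_{k,j}\le2P_j$, Jensen's inequality yields
$$\|J_{n,j}(\mathbf R)\|_2\le C\chi_{n,j}\,\mathbf Q[Y^2]^{1/2}\le C\chi_{n,j}\big(1+\delta_k^{1/2}D\big).$$
Likewise, for every constant $y\in[0,C]$,
$$\mathrm{osc}\,J_{n,j}(\mathbf R)\le C\chi_{n,j}\big(\delta_k^{1/2}D+\mathbf Q|\bar Y-y|+u_k(j)\big).\tag{4.7}$$

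The measure $\Theta_x$ is the same for all leaves $x$, so $\bar Y$ is constant and we take $y=\bar Y$. For large $j$ we have $u_k(j)\le\delta_k^{1/2}$. This proves (G3), and with it Proposition 2.2 under (FV). ∎

### 4.4 Proof of Theorems 1 and 2

We use the following laws of large numbers under $P_n$ [Jan12, Section 7]. The proportion of vertices with outdegree $h$ tends to $\mu(h)$ in probability. The proportion of vertices whose tree of descendants is a given tree $t$, which we call *fringe copies* of $t$, tends to $\pi(t)$ in probability.

*Proof of Theorem 1.* Assume that there are no internal zeros. Then every tree in a history of an allowed tree is allowed. By Lemmas 2.4 and 2.5,
$$\sup_{n\ge j}d_{\rm TV}(R_{n,j},P_j)\longrightarrow0 .$$
There are finitely many trees of each size. So the histories of $P_n$-distributed trees converge in law, along a subsequence, to an infinite increasing sequence. This sequence satisfies statement 2.

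The Markov chain with the same laws of consecutive pairs has the same marginals and is also increasing. All outdegrees are multiples of $d$, so each step adds $d$ sibling leaves. The chain converges locally to its union, which therefore has law $P_\infty$.

Conversely, suppose that statement 2 holds, that $\mu(hd)=0$, and that $\mu$ charges $(hd,\infty)$. Let $\Xi_n$ count the vertices of $T_n$ with more than $hd$ children. Then $\Xi_{n+1}-\Xi_n\le d$. The difference is zero when $T_n$ and $T_{n+1}$ are both allowed, since a vertex would need at least $2d$ new children. Thus $\mathbf E\,\Xi_n=o(n)$, contradicting the law of large numbers for outdegrees. ∎

*Proof of Theorem 2.* Choose $n_0\ge1$ with $b_m>0$ for all $m\ge n_0$. Fix $M\ge N_0$, put $j=n+n_0$, and let $j\le N<\infty$. Consider the history of a tree $T'$ with law $P_N$. Set
$$A_0=\{(m,i):i\in\{0,m\}\},\qquad A_h=\{(m,m):m>h\}\quad(1\le h<M).$$
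Let $\mathcal E_h$ be the event that $j+h\le N$ and that the $M$-terminal pair of $j+h$ exists and lies in $A_h$.

For $h\ge1$, this event says exactly that the terminal pair of $j$ is $(m,m-h)$ for some $m>h$. Indeed, under either description, $j$ and $j+h$ lie in the same tree at every level of the recursion. The events $\mathcal E_h$ are therefore disjoint, and their total probability is at least $1-\zeta(M)$.

On $\mathcal E_h$, the tree at time $j+h$ is assembled from allowed stems and one allowed tree. The array restricted to $A_h$ is thus allowed. By Lemmas 2.4 and 2.5, the law of this tree on $\mathcal E_h$ is within $o(1)$ of $\mathbf P(\mathcal E_h)P_{j+h}$, uniformly in $N$.

Fix an allowed tree $t_h$ of size $n_0+h$. Consider the operation which replaces a uniformly chosen fringe copy of $t_h$, if there is one, with a leaf. It maps $P_{j+h}$ biased by the number of such copies to $P_n$ biased by the number of leaves. By the laws of large numbers and bounded convergence, both biases are $o(1)$ in total variation.

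Applying this operation on each $\mathcal E_h$ gives a subtree of $T'$ whose law is within $\zeta(M)+o(1)$ of $P_n$. Couple it optimally with a tree $T$ of law $P_n$. Letting $n\to\infty$ and then $M\to\infty$ proves the theorem for finite $N$. For $N=\infty$, take a subsequential limit of the couplings; inclusion is a closed condition. ∎

## 5 Growing conditioned BGW trees II: the stable case

Assume (St). The rule (3.1) can now stop at an internal vertex. Forks also carry a positive fraction of the size, so their side subtrees must be grown too.

We compute with plane trees and may reorder children freely. A measure on unordered trees lifts, by uniform reordering, to a measure on plane trees with the same norms. Forgetting the order does not increase these norms.

### 5.1 The graftings

Configurations in which $x$ is a leaf are defined as in Section 4.1, with $K=1/(\beta\gamma_2)$.

When $x$ is internal, the weight is again $p(\tau,x)$, and the trunk has the usual pieces. The graft is a possibly empty sequence of trees, each with weight $\pi$, followed by one tree with weight $\beta^{-1}\pi^\bullet$. Each of them is joined to the root of the fork $X_x$ by a new edge.

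Let $W'(m)$ be the total weight of these grafts with $m$ new edges. Then $\hat W'=e^{-\lambda}\hat a/(\beta q)$. Lemma 3.3 gives
$$W(m)=1+O(m^{-\eta}),\qquad W'(m)=1+O(m^{-\eta}).\tag{5.1}$$

In both cases the graft is a list of trees attached to one vertex. When $x$ is a leaf, we list the side subtrees of $\phi$ first, then $t_1$, then $t_2$. This list is $U_1,\dots,U_L$. The stem $E_l$ is obtained from the preceding tree by giving that vertex a new child, which is the hole. There are no gaps.

### 5.2 Checking the conditions

**Sizes and trunk.** By (5.1), the size estimates of Section 4.2 hold unchanged, including (G2) and (4.1). Replacing $W'$ with $W$ changes the law of $U_0$ by at most $C_kn^{-\eta}$. The argument given there for the trunk then applies.

**The final tree.** Let $x$ have $r\ge2$ children. Regard the last grafted tree as a new tip. The piece at $x$ becomes an $(r+1)$-fork, in which $h$ independent BGW side subtrees occur with weight $\beta^{-1}\Phi_r(h)$. Here
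$$\Phi_r(h)=\sum_{h'\le h}\varphi_r(h')=\frac{\gamma_r}{\gamma_{r+1}}\varphi_{r+1}(h)\big(1+O_r((h+1)^{-\eta})\big).$$
By Lemma 3.3, dropping the error term changes the law of $U$ by a polynomially small amount.

After this change, every move $\tau\to\tau'$ of Lemma 3.1 produces, up to reordering, the usual weight of marked trees with shape $\tau'$. This weight is multiplied by the probability of the move and by a constant. The constant is $1/(\beta\gamma_2)$ at a leaf and $\gamma_r/(\beta\gamma_{r+1})$ at an internal vertex. In both cases it equals $\gamma(\tau)/\gamma(\tau')$.

By Lemma 3.1, these factors sum to $z_k/z_{k+1}$ over the moves leading to any given $\tau'$. So the law of $U$ is at polynomially small distance from $Q_{k+1,n}$. With Lemma 3.4, this completes (G1).

**The partly built graft.** Keep the notation of Section 4.3. Let $\Theta_x$ be the measure of the piece at $x$ when $\Delta$ units remain, the active tree being distributed according to $\mathbf R$. For internal $x$, all the added trees count as side subtrees. We arrange the children of the grafting vertex uniformly, keeping the relative order of the holes. Put $\rho_x=\Theta_x/\pi_x$.

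**Lemma 5.1.** *Uniformly in $x$ and $\Delta$, as $\lambda\to0$,*
$$|\lambda B_x(\rho_x)-1|\le\mathrm{def}(\mathbf R)+o(1),\qquad \lambda^2B_x(\rho_x^2)\le CD^2 .$$

*Proof.* There are no gaps. Up to a factor between $1-\mathrm{def}(\mathbf R)$ and $1$, the mean $B_x(\rho_x)$ therefore equals
$$\frac{\hat a^\circ}{\hat a}\sum_{m\ge1}e^{-\lambda m}W(m+\Delta)\qquad\text{or}\qquad\sum_{m\ge1}e^{-\lambda m}W'(m+\Delta),$$
according as $x$ is a leaf or not. The first bound follows from (5.1).

For the second, define $\nu_0$ on trees of size $i$ by
$$\nu_0=\sum_{m\ge i}b_mR_{m,i}+a_{i+\Delta}R_{i+\Delta,i}.$$
Its total coefficient is at most $C(i+1)^{-\beta}$. As in (4.4), $N(\nu_0)^2\le CD^2\lambda^{\beta-1}$.

*Case 1: $x$ is a leaf.* We split $\Theta_x$ into three terms, according to the active tree, and prove (4.3) for each by Lemma 3.6. The completed trees of the graft are the $h$ side subtrees of the link. Recall that $\varphi_1(h)\asymp(h+1)^{-\alpha}$ and $\varphi_2(h)\asymp(h+1)^{1-\alpha}$.

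- If $t_1$ is active, then $g=K\varphi_2(h)/\varphi_1(h)\le C(h+1)$. The measure of the active tree is $\nu_1$, with $\Delta-1$ in place of $\Delta$. Estimate (4.5) still holds, since its sum is $O(q^{\alpha-p-1})$.
- If $t_2$ is active, then $g$ is $K\varphi_2(h-1)/(h\varphi_1(h))=K/2$ times the number of vertices in the side subtrees. The measure of the active tree is at most $\nu_0$, and (4.6) applies.
- If a side subtree of $\phi$ is active and $h'$ others remain, the fork has weight $\varphi_2(h+1+h')\le C\varphi_2(h')$. Summing over the trees not yet started thus gives at most $C\sup W$. This term is dominated by the one with $\nu=\nu_0$ and $g=C(h+1)^\alpha$. For this $g$,
$$m_p\le C\sum_h(h+1)^{(p-1)\alpha}s^h\le C\lambda^{1-\beta-p},\qquad p=1,2,$$
which is the bound (4.6).

In each case (4.3) follows as in Lemma 4.1.

*Case 2: $x$ has $r\ge2$ children.* Since $W'$ is bounded, the measure of the active tree is at most $C\nu_0$. Put $f=\nu_0/\pi$. A fork with side subtrees $\sigma_1,\dots,\sigma_h$ has $\rho_x=0$ if $h=0$, and otherwise
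$$\rho_x\le C\,\frac{\Phi_r(h-1)}{h\,\varphi_r(h)}\sum_{l=1}^hf(\sigma_l).$$
We have $\mu(h)\asymp\gamma_h$ for $h\ge2$. Hence, uniformly in $r$ and $h$,
$$\varphi_r(h)\asymp\binom{h+r}r\gamma_{h+r}=\gamma_r\binom{h+r-\alpha-1}h .$$
Summing these binomial coefficients shows that $\Phi_r(h-1)/(h\varphi_r(h))\le C/r$.

The same comparison shows that, under $B_x$, the law of $h$ is at most $C$ times a negative binomial law with parameters $r-\alpha$ and $s$. So $B_x(h)\le Cr/q$ and $B_x(h^2)\le Cr^2/q^2$.

Given $h$, the side subtrees are independent with law $\pi(\sigma)e^{-\lambda\#\sigma}/s$. Under this law,
$$\mathbf Ef\le C\sum_ie^{-\lambda i}(i+1)^{-\beta}\le C\lambda^{\beta-1},\qquad \mathbf Ef^2\le CD^2\sum_ie^{-\lambda i}\frac{(i+1)^{-2\beta}}{b_i}\le CD^2\lambda^{\beta-2}.$$
Since $q\asymp\lambda^\beta$, we obtain
$$B_x(\rho_x^2)\le\frac C{r^2}\Big(\frac rq\,D^2\lambda^{\beta-2}+\frac{r^2}{q^2}\lambda^{2\beta-2}\Big)\le CD^2\lambda^{-2}.\qquad∎$$

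Lemma 5.1 implies both bounds of Lemma 4.1, for every vertex $x$. The argument which follows Lemma 4.1 then gives the first inequality of (G3), and also (4.7). Take $y=1$ in (4.7), and take $j$ large enough that $u_k(j)$ and the $o(1)$ term of Lemma 5.1 are at most $\delta_k^{1/2}$. This gives the second inequality, and proves Proposition 2.2 under (St). ∎

### 5.3 Proof of Theorem 3

All trees are allowed, so Lemmas 2.4 and 2.5 apply. The compactness argument of Theorem 1 gives a nested sequence of unordered rooted trees, growing by one leaf at each step, whose marginals are within $o(1)$ of the $P_n$.

Give the vertices of their union independent uniform labels in $[0,1]$, and order siblings by label. The resulting plane trees increase for $\preceq$. Since $P_n$ is invariant under uniform reordering, the total variation distances are unchanged. Finally, pass to the Markov chain with the same laws of consecutive pairs. ∎

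## 6 Two obstructions

**Proposition 6.1.** *In Janson's example with $\varepsilon<3-2\sqrt2$, for all large $n$ there is no coupling of $P_n$ and $P_{n+1}$ which is increasing for $\preceq$.*

*Proof.* Let $t'$ be the tree of size $n+1$ made of a path ending in a vertex with two leaf children. Its only rooted subtree of size $n$ is the path $t$. An increasing coupling would force $P_{n+1}(t')\le P_n(t)$. But
$$\frac{P_{n+1}(t')}{P_n(t)}=\frac{\mu(0)\mu(2)}{\mu(1)}\,\frac{b_n}{b_{n+1}}\longrightarrow\frac{(1-\varepsilon)^2}{4\varepsilon}>1.\qquad∎$$

**Proposition 6.2.** *There are a critical distribution $\mu$ and sizes $n_i\to\infty$, $N_i\ge3n_i/2$, such that $\mathbf P(T\preceq T')\to0$ for any couplings $(T,T')$ of $P_{n_i}$ and $P_{N_i}$.*

*Proof.* Let $\mu(1)=1/2$ and $\mu(K_i)=2^{-i-1}/K_i$ for $i\ge1$, and put the remaining mass at $0$. The integers $2=K_1<K_2<\cdots$ are chosen inductively. Fix $i\ge2$, and let $K=K_i\to\infty$ with the earlier terms fixed. All the estimates below are uniform in the later terms.

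A tree with $K$ vertices only uses outdegrees below $K$, and the atoms from $K_i$ onwards affect $\mu(0)$ by at most $1/K$. So $P_{K-1}$ has bounded density with respect to the conditioned law for a fixed finitely supported weight sequence. Its height is of order $\sqrt K$ [Ald93], and so exceeds $K^{1/3}$ with probability tending to $1$.

The restriction of $\mu$ to $[0,K)$ has first moment $1-2^{-i}$. Put $A=2^{i+2}$, and generate an unconditioned tree in depth-first order. With probability at least $c_i/K$, the root has $K$ children and the next $AK$ offspring variables are all below $K$. On this event, the law of large numbers puts the size of the tree in $[3K/2,AK]$ with high probability. Hence $b_N\ge c_i'K^{-2}$ for some $N$ in this interval.

A tree of size $N$ has at most $A$ vertices with outdegree at least $K$. If its height exceeds $K^{1/3}$, it therefore contains a descending path of $H=\lfloor K^{1/3}/(A+1)\rfloor-1$ edges, each leaving a vertex of outdegree below $K$. By a union bound over the starting vertex, such trees have total weight at most $(N+1)(1-2^{-i})^H=o(b_N)$.

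So the height under $P_N$ is at most $K^{1/3}$ with probability tending to $1$. Choose $K_i$ so that both error probabilities are below $1/i$, and set $n_i=K_i-1$ and $N_i=N$. Height is increasing for $\preceq$, and the claim follows. ∎
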